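\documentclass[12pt,oneside]{amsart}

\usepackage{amssymb}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=red,urlcolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{conjecture}[theorem]{Conjecture}
\newtheorem{corollary}[theorem]{Corollary}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\numberwithin{equation}{section}

\renewcommand{\epsilon}{\varepsilon}
\renewcommand{\phi}{\varphi}
\renewcommand{\Im}{\operatorname{Im}}
\renewcommand{\Re}{\operatorname{Re}}
\newcommand{\R}{\mathbb R}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\begin{document}

\title{Multiple coverings by planks and arguments of polynomials}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
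Suppose that every point of the Euclidean unit ball lies in at least $k$ planks of a finite family. We prove that the total width of the family is at least $2\sqrt k$, whatever the dimension. This settles the order of growth in the multiple covering version of Bang's problem: in $\R^d$ the least total width equals $\max\{\sqrt k,\,k/\sqrt d\}$ up to absolute constant factors, and for $d\ge 2k$ it lies between $(\pi-o(1))\sqrt k$ and $4\sqrt k$.

The proof estimates the arguments of complex polynomials at a point where the modulus of their product is largest. It yields sharp weighted forms of Bang's theorem for the ball and of the zone theorem for the sphere. We also determine the least total relative width of a $k$-fold covering of any centrally symmetric convex body up to a factor logarithmic in the dimension, and we extend the Euclidean estimate to coverings by arbitrary convex bodies.
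\end{abstract}

\maketitle

\section{Introduction}

By a theorem of Bang \cite{bang1951}, \emph{planks that cover the Euclidean unit ball $B^d\subset\R^d$ have total width at least $2$.} A \emph{plank of width $b-a$} is a set $\{x : a\le \ip{x}{u}\le b\}$ with $|u|=1$. Call a finite family of sets, possibly with repetitions, a \emph{$k$-fold covering} of the ball if every point of the ball belongs to at least $k$ of its members. This paper is about the following question: \emph{How large must the total width of a $k$-fold covering of $B^d$ by planks be?} We denote the infimum by $W(k,d)$.

Multiple and weighted coverings by planks were studied by Aharoni, Holzman, Krivelevich, and Meshulam \cite{ahkm2002} and by Akopyan, Karasev, and Petrov \cite[Section~8]{akp2019}. They also appear, as the fractional plank problem, among the directions listed at the end of \cite{jp2017}. For $d\le 3$ the area argument of Moese \cite{moese1932} gives $W(k,d)=2k$. In higher dimensions the same argument gives a lower bound of order $k/\sqrt d$ \cite[Theorem~8.1]{akp2019}, which is weaker than Bang's bound once $d$ is much larger than $k^2$.

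Bounds independent of $d$ were available for special families. The technique of \cite{akp2019} for almost parallel planks gives $2\sqrt k$ if the normals can be oriented to have pairwise nonnegative inner products. The strong polarization inequality, recently proved by Mart\'inez and Ortega-Moreno \cite{mo2026}, gives $2\sqrt k$ if the planks have equal widths and are centered at the origin. For general families it was not known, as far as we are aware, whether $\inf_d W(k,d)$ tends to infinity with $k$. We show that it grows as $\sqrt k$ and find the order of $W(k,d)$ for all $k$ and $d$ (Theorem~\ref{theorem:multiple}).

Our method comes from Glazyrin, Karasev, and Polyanskii \cite{gkp2023}, who built on the work of Ortega-Moreno \cite{ortega2021} and Zhao \cite{zhao2022}. They slice the planks by many parallel hyperplanes, maximize the product of the corresponding affine functions on a sphere, and restrict this product to a great circle through the maximum. They reach the ball by lifting it to a sphere and inserting a multiplier. We move the roots of the affine factors off the real line. This lets us add up the contributions of all planks through the point of maximum.

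For a complex-valued polynomial $P$ on $\R^d$ with $P(x)\ne0$, write
\[
\partial_v\arg P(x)=\Im\frac{\partial_v P(x)}{P(x)}
\]
for the derivative of its argument along a vector $v$. Everything on the sphere rests on the following consequence of Bernstein's inequality.

\begin{theorem}
\label{theorem:arguments}
Let $d\ge2$ and let $P_1,\dots,P_N\in\mathbb C[x_1,\dots,x_d]$ have degrees summing to $n$. Suppose that $|P_1\cdots P_N|$ has a positive maximum on the unit sphere $S^{d-1}\subset\R^d$, attained at $p$. Then, for every $v\in\R^d$ orthogonal to $p$,
\[
\sum_{j=1}^N\left|\partial_v\arg P_j(p)\right|\le n|v|.
\]
\end{theorem}

We pass from polynomials to planks through \emph{profiles}, by which we mean continuous nonnegative functions on $\R$ with compact support. One may think of a profile as a multiple of the indicator function of the interval that defines a plank.

\begin{theorem}
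\label{theorem:sphere}
Let $d\ge2$, let $u_1,\dots,u_N\in\R^d$, let $g_1,\dots,g_N$ be profiles, and put $W=\sum_i\int_\R g_i$. There is a point $p\in S^{d-1}$ such that, for every $v$ orthogonal to $p$,
\[
\sum_{i=1}^N g_i(\ip{p}{u_i})\,|\ip{v}{u_i}|\le\frac W\pi\,|v|.
\]
\end{theorem}

For the ball we obtain a family of estimates, indexed by the angular radius $\alpha$ of the cap to which the ball is lifted.

\begin{theorem}
\label{theorem:ball}
Let $d\ge1$ and let $u_i$, $g_i$, and $W$ be as above. For each $\alpha\in(0,\pi/2)$ there is a point $p\in B^d$ such that, for every $v\in\R^d$,
\begin{equation}
\label{equation:ball}
\sum_{i=1}^N g_i(\ip{p}{u_i})\,|\ip{v}{u_i}|\le\frac{W\sin\alpha}{2\alpha}\sqrt{|v|^2+\ip{v}{p}^2\tan^2\alpha}.
\end{equation}
There is also a point $p\in B^d$ at which the left-hand side is at most $\frac W2|v|$ for every $v$.
\end{theorem}

\begin{definition}
A \emph{spherical segment of width $b-a$} is a set $\{x\in S^{d-1} : a\le\arccos\ip{x}{u}\le b\}$, where $|u|=1$ and $0\le a\le b\le\pi$. If $a+b=\pi$, it is called a \emph{zone}.
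\end{definition}

Jiang and Polyanskii \cite{jp2017} proved Fejes T\'oth's conjecture that zones covering the sphere have total width at least $\pi$, and \cite{gkp2023} extended this to segments. These results and Bang's theorem for the ball are the case $t_1=\dots=t_N=1$ of the next statement.

\begin{corollary}
\label{corollary:weighted}
Let $t_1,\dots,t_N\ge0$.
\begin{enumerate}
\item[(a)] If $A_1,\dots,A_N$ are planks of widths $w_1,\dots,w_N$ and $\sum_{i:\,x\in A_i}t_i^2\ge1$ for every $x\in B^d$, then $\sum_i t_iw_i\ge2$.
\item[(b)] If $d\ge2$, $A_1,\dots,A_N$ are spherical segments of widths $w_1,\dots,w_N$, and $\sum_{i:\,x\in A_i}t_i^2\ge1$ for every $x\in S^{d-1}$, then $\sum_i t_iw_i\ge\pi$.
\end{enumerate}
In particular, a $k$-fold covering of the sphere by segments has total width at least $\pi\sqrt k$.
\end{corollary}

Both constants are attained by a single set of weight $1$. We can now answer the opening question.

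\begin{theorem}
\label{theorem:multiple}
For all $k,d\ge1$,
\begin{equation}
\label{equation:lower}
W(k,d)\ge\max\left\{2\sqrt k,\ \pi\sqrt k-4k^{1/4}\right\}
\end{equation}
and
\begin{equation}
\label{equation:order}
\frac32\max\left\{\sqrt k,\frac k{\sqrt d}\right\}\le W(k,d)\le12\max\left\{\sqrt k,\frac k{\sqrt d}\right\}.
\end{equation}
If $k\ge2$ and $d\ge2k-2$, then $W(k,d)\le4\sqrt{k-1}$.
\end{theorem}

\begin{remark}
The exponent $2$ in Corollary~\ref{corollary:weighted}(a) is the least one that allows a positive bound in all dimensions. Indeed, take a $k$-fold covering of total width at most $4\sqrt k$ and give each plank the weight $k^{-1/s}$. The $s$th powers of the weights add up to at least $1$ at every point, while $\sum_it_iw_i\le4k^{1/2-1/s}$ tends to $0$ if $0<s<2$. The usual fractional problem is the case $s=1$.
\end{remark}

The question makes sense for the unit ball of any normed space $X=(\R^d,\|\cdot\|)$, that is, for any centrally symmetric convex body. A plank of width $b-a$ is then a set $\{x : a\le\phi(x)\le b\}$, where $\phi$ is a linear functional of norm $1$. Let $W_X(k)$ be the infimum of the total width of a $k$-fold covering of the unit ball by such planks. Ball's theorem \cite{ball1991} says that $W_X(1)=2$. For larger $k$ the answer depends on the space, and it is governed by the quantity
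\[
M_X(k)=\min_{\|\phi_1\|=\dots=\|\phi_k\|=1}\ \max_{\|v\|\le1}\ \sum_{i=1}^k|\phi_i(v)|.
\]
In the Euclidean case this is a polarization constant studied by Ambrus and Nietert \cite{an2019}.

\begin{theorem}
\label{theorem:normed}
For every $d$-dimensional normed space $X$ and every $k\ge1$,
\[
\frac{M_X(k)}{3+2\ln d}\le W_X(k)\le8M_X(k).
\]
If for some $q\in(1,2]$ and $K\ge1$ the norm satisfies
\begin{equation}
\label{equation:smooth}
\|x+y\|^q+\|x-y\|^q\le2\|x\|^q+2K\|y\|^q\quad\text{for all }x,y,
\end{equation}
then $W_X(k)\ge\frac{q-1}{3K}M_X(k)$, regardless of the dimension.
\end{theorem}

\begin{remark}
For $1<q\le2$ the space $\ell_q^d$ satisfies \eqref{equation:smooth} with $K=1$, and $M_X(k)=k^{1-1/q}$ when $d\ge k$. The upper bound on $M_X(k)$ is given by coordinate functionals. For the lower bound, take optimal functionals $\phi_i$, unit vectors $x_i$ with $\phi_i(x_i)=1$, and independent random signs $\sigma_i$. Then \eqref{equation:smooth} gives $\mathbb E\|\sum\sigma_ix_i\|^q\le k$, so
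\[
k=\mathbb E\Big(\sum\sigma_i\phi_i\Big)\Big(\sum\sigma_ix_i\Big)\le M_X(k)\,k^{1/q}.
\]
Thus, for fixed $q$ and $d\ge k$, the quantity $W_X(k)$ has order $k^{1-1/q}$.
\end{remark}

Kadets \cite{kadets2005} generalized Bang's theorem for the ball in another direction: convex bodies covering $B^d$ have total inradius at least $1$. Here too the growth is of order $\sqrt k$. Examples are obtained by intersecting planks with a large ball, and the lower bound is as follows.

\begin{theorem}
\label{theorem:convex}
If convex bodies form a $k$-fold covering of $B^d$, then the sum of their inradii is at least $\frac12\sqrt k$.
\end{theorem}

We do not determine the exact value of $\inf_dW(k,d)$. For large $k$ our bounds differ by a factor tending to $4/\pi$, and we expect the upper one to be the truth.

\begin{conjecture}
For all $k\ge2$ and $d\ge1$, one has $W(k,d)\ge4\sqrt{k-1}$.
\end{conjecture}

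We also do not know whether the logarithm in Theorem~\ref{theorem:normed} can be removed for all norms.

\section{Proofs of the spherical results}

We use Bernstein's inequality \cite[Chapter~5]{be1995}: a real trigonometric polynomial $T$ of degree at most $n$ satisfies $\max|T'|\le n\max|T|$. The other ingredient, conjugating some factors of a polynomial without changing its modulus, is a familiar device in the proofs of inequalities of this type.

\begin{proof}[Proof of Theorem \ref{theorem:arguments}]
We may assume that $|v|=1$. Conjugating the coefficients of $P_j$ preserves $|P_j|$ on $\R^d$ and reverses the sign of $\partial_v\arg P_j(p)$. Hence we may also assume that all the numbers $\partial_v\arg P_j(p)$ are nonnegative.

Put $P=P_1\cdots P_N$ and
\[
T(t)=\Im\frac{P(p\cos t+v\sin t)}{P(p)}.
\]
This is a real trigonometric polynomial of degree at most $n$, and $|T|\le1$ by the choice of $p$. Therefore
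\[
\sum_j\partial_v\arg P_j(p)=\Im\frac{\partial_vP(p)}{P(p)}=T'(0)\le n.\qedhere
\]
\end{proof}

The next lemma takes the place of the subdivision into thin segments in \cite{gkp2023}. We state it for linear functionals, since it is needed again in Section~\ref{section:normed}.

\begin{lemma}
\label{lemma:slicing}
Let $\phi_1,\dots,\phi_N$ be linear functionals on $\R^d$, let $g_1,\dots,g_N$ be profiles with $W=\sum_i\int g_i>0$, and let $\epsilon>0$. There exist a number $m>0$ and functions $L_1,\dots,L_n$, where $1\le n\le mW$, each of the form $\phi_i-\zeta$ with $\Im\zeta>0$, such that, for all $x,v\in\R^d$,
\[
\sum_{i=1}^N\big(g_i(\phi_i(x))-\epsilon\big)\,|\phi_i(v)|\le\frac1{\pi m}\sum_{j=1}^n\left|\partial_v\arg L_j(x)\right|.
\]
\end{lemma}

\begin{proof}
Let $\kappa_\eta(s)=\frac{\eta}{\pi(s^2+\eta^2)}$ be the Poisson kernel. If $L=\phi-\zeta$, where $\zeta$ has real part $t$ and imaginary part $\eta>0$, then
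\begin{equation}
\label{equation:poisson}
\left|\partial_v\arg L(x)\right|=\left|\Im\frac{\phi(v)}{\phi(x)-\zeta}\right|=\pi\,\kappa_\eta(\phi(x)-t)\,|\phi(v)|.
\end{equation}
The profiles are bounded and uniformly continuous, so we can fix $\eta>0$ such that $|\kappa_\eta*g_i-g_i|\le\epsilon/2$ on $\R$ for every $i$.

Put $G_i(t)=\int_{-\infty}^tg_i$. For $l=1,\dots,\lfloor m\int g_i\rfloor$, let $t_{il}$ be the least solution of $G_i(t)=l/m$. The measure $\frac1m\sum_l\delta_{t_{il}}$ has distribution function $\lfloor mG_i\rfloor/m$, which differs from $G_i$ by at most $1/m$. Integration by parts gives, for all $s\in\R$,
\[
\Big|\frac1m\sum_l\kappa_\eta(s-t_{il})-(\kappa_\eta*g_i)(s)\Big|\le\frac1m\int_\R|\kappa_\eta'|=\frac2{\pi\eta m}.
\]
Choose $m$ so large that the right-hand side is at most $\epsilon/2$ and there is at least one point $t_{il}$. Then $\frac1m\sum_l\kappa_\eta(s-t_{il})\ge g_i(s)-\epsilon$ for all $i$ and $s$.

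Let $\zeta_{il}$ have real part $t_{il}$ and imaginary part $\eta$, and let $L_1,\dots,L_n$ be the list of all the functions $\phi_i-\zeta_{il}$. There are at most $mW$ of them, and \eqref{equation:poisson} gives the required inequality.
\end{proof}

\begin{proof}[Proof of Theorem \ref{theorem:sphere}]
There is nothing to prove if $W=0$. Otherwise, apply Lemma~\ref{lemma:slicing} to the functionals $\phi_i(x)=\ip{x}{u_i}$, and let $p_\epsilon$ maximize $|L_1\cdots L_n|$ on $S^{d-1}$. The maximum is positive because the $L_j$ have no real zeros. By Theorem~\ref{theorem:arguments}, every $v$ orthogonal to $p_\epsilon$ satisfies
\[
\sum_i\big(g_i(\ip{p_\epsilon}{u_i})-\epsilon\big)\,|\ip{v}{u_i}|\le\frac n{\pi m}|v|\le\frac W\pi|v|.
\]
Choose a sequence $\epsilon\to0$ along which $p_\epsilon$ converges to a point $p$. Given $v$ orthogonal to $p$, apply the last inequality to $v-\ip{v}{p_\epsilon}p_\epsilon$ and pass to the limit.
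\end{proof}

\begin{remark}
Up to a constant factor and an additive constant, the argument of $L_1\cdots L_n$ approximates $\sum_iG_i(\ip{x}{u_i})$. This is the function used for almost parallel planks in \cite{akp2019}, where the assumption on the normals prevents cancellation in its gradient. Our point is chosen by the modulus of the product, which does not depend on the orientations of the normals. We are therefore free to orient them after the point is known.
\end{remark}

The squares in Corollary~\ref{corollary:weighted} come from a standard averaging over signs.

\begin{claim}
\label{claim:signs}
Let $a_1,\dots,a_m$ be vectors of a Euclidean space $V$ and let $h\ge0$. If $\sum_i|\ip{v}{a_i}|\le h|v|$ for all $v\in V$, then $\sum_i|a_i|^2\le h^2$.
\end{claim}

\begin{proof}
Every vector $v=\sum_i\pm a_i$ satisfies $|v|^2\le\sum_i|\ip{v}{a_i}|\le h|v|$, so $|v|^2\le h^2$. The average of $|v|^2$ over all choices of signs is $\sum_i|a_i|^2$.
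\end{proof}

\begin{proof}[Proof of Corollary \ref{corollary:weighted}(b)]
Let $A_i=\{x : a_i\le\arccos\ip{x}{u_i}\le b_i\}$, and suppose that $\sum_it_iw_i<\pi$.

We first move the segments away from their poles. Take a small $\epsilon>0$. For every $i$, add a zone of width $2\epsilon$ and weight $1$ whose central great sphere passes through $\pm u_i$. Replace each original interval $[a_i,b_i]$ by its intersection with $[\epsilon,\pi-\epsilon]$, and discard it if it becomes empty. A point removed from a segment lies in one of the new zones, so the covering hypothesis is preserved. The weighted sum of widths grows by at most $2N\epsilon$ and stays below $\pi$. Thus we may assume that $[a_i,b_i]\subset(0,\pi)$ for all $i$.

Choose continuous functions $h_i\ge0$ with compact support in $(0,\pi)$ such that $h_i\ge t_i$ on $[a_i,b_i]$ and $W=\sum_i\int h_i<\pi$. Define profiles supported in $(-1,1)$ by
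\[
g_i(\cos s)=\frac{h_i(s)}{\sin s},\qquad 0<s<\pi.
\]
Then $\int g_i=\int h_i$.

Let $p$ be the point from Theorem~\ref{theorem:sphere}. If $p\in A_i$ and $s_i=\arccos\ip{p}{u_i}$, then the projection of $u_i$ onto $p^\perp$ equals $\nu_i\sin s_i$ for a unit vector $\nu_i$. Hence, for all $v\in p^\perp$,
\[
\sum_{i:\,p\in A_i}|\ip{v}{t_i\nu_i}|\le\sum_ig_i(\ip{p}{u_i})\,|\ip{v}{u_i}|\le\frac W\pi|v|.
\]
Claim~\ref{claim:signs} gives $\sum_{i:\,p\in A_i}t_i^2\le(W/\pi)^2<1$, a contradiction. The statement about $k$-fold coverings is the case $t_i=1/\sqrt k$.
\end{proof}

\section{Proofs of the results about the Euclidean ball}

We follow the lifting in the proof of \cite[Theorem~1.5]{gkp2023}. The role of the multiplier is played by one extra profile, which depends on the new coordinate and excludes everything except two polar caps.

\begin{proof}[Proof of Theorem \ref{theorem:ball}]
Fix $\beta\in(0,\alpha)$ and $h>W/(2\beta)$. Let $\chi:[0,\pi]\to[0,1]$ be a continuous function that equals $1$ on $[\alpha,\pi-\alpha]$ and vanishes outside $[\beta,\pi-\beta]$. Define a profile supported in $(-1,1)$ by $g_0(\cos s)=h\chi(s)/\sin s$. Then $\int g_0\le h(\pi-2\beta)$, and therefore
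\[
h'=\frac1\pi\Big(W+\int g_0\Big)<h.
\]

Apply Theorem~\ref{theorem:sphere} in $\R^d\times\R$ to the vectors $(u_i/\sin\alpha,0)$ with the profiles $g_i$, together with the vector $(0,1)$ with the profile $g_0$. We obtain a point $(y,z)\in S^d$. Writing $p=y/\sin\alpha$, we have
\begin{equation}
\label{equation:lifted}
g_0(z)|\tau|+\frac1{\sin\alpha}\sum_{i=1}^Ng_i(\ip{p}{u_i})\,|\ip{v}{u_i}|\le h'\sqrt{|v|^2+\tau^2}
\end{equation}
for all $(v,\tau)$ orthogonal to $(y,z)$.

Let $z=\cos s$ with $s\in[0,\pi]$, and suppose that $s\in[\alpha,\pi-\alpha]$. The unit tangent vector to the meridian through $(y,z)$ has $|\tau|=\sin s$. For this vector the first term of \eqref{equation:lifted} equals $h>h'$, which is impossible. Hence $|z|>\cos\alpha$ and $|y|<\sin\alpha$, so that $p\in B^d$.

Now take any $v\in\R^d$ and put $\tau=-\ip{v}{y}/z$. The vector $(v,\tau)$ is orthogonal to $(y,z)$, and $|\tau|\le|\ip{v}{p}|\tan\alpha$. Thus \eqref{equation:lifted} gives
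\[
\sum_{i=1}^Ng_i(\ip{p}{u_i})\,|\ip{v}{u_i}|\le h\sin\alpha\,\sqrt{|v|^2+\ip{v}{p}^2\tan^2\alpha}.
\]
Let $\beta\to\alpha$ and $h\to W/(2\alpha)$. A limit point of the corresponding points $p$ satisfies \eqref{equation:ball}. Taking a further limit point as $\alpha\to0$ proves the last assertion.
\end{proof}

\begin{proof}[Proof of Corollary \ref{corollary:weighted}(a)]
Write $A_i=\{x : a_i\le\ip{x}{u_i}\le b_i\}$ with $|u_i|=1$. For any $W>\sum_it_iw_i$ there are profiles with $g_i\ge t_i$ on $[a_i,b_i]$ and $\sum_i\int g_i=W$. Theorem~\ref{theorem:ball} provides $p\in B^d$ such that
\begin{equation}
\label{equation:through}
\sum_{i:\,p\in A_i}t_i|\ip{v}{u_i}|\le\frac W2|v|\quad\text{for all }v\in\R^d.
\end{equation}
By the hypothesis and Claim~\ref{claim:signs}, $1\le\sum_{i:\,p\in A_i}t_i^2\le W^2/4$. It remains to let $W$ decrease to $\sum_it_iw_i$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{theorem:multiple}]
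Consider a $k$-fold covering of $B^d$ by planks with unit normals $u_i$, and let $W$ be any number larger than its total width. Choose profiles as in the previous proof, with all $t_i=1$.

At least $k$ planks contain the point $p$ in \eqref{equation:through}, so Claim~\ref{claim:signs} gives $W\ge2\sqrt k$. Next, average \eqref{equation:through} over a standard Gaussian vector $v$. Since $\mathbb E|\ip{v}{u_i}|=\sqrt{2/\pi}$ and $\mathbb E|v|\le\sqrt d$, we get
\[
W\ge\sqrt{\frac8\pi}\,\frac k{\sqrt d}>\frac32\,\frac k{\sqrt d}.
\]
This proves the first bound in \eqref{equation:lower} and the lower bound in \eqref{equation:order}.

For the second bound in \eqref{equation:lower}, let $p$ satisfy \eqref{equation:ball} and put $h=\frac{W\sin\alpha}{2\alpha}$. Let $I$ be the set of indices of $k$ planks containing $p$, and choose a unit vector $e$ with $p=|p|e$. For $v\in e^\perp$, inequality \eqref{equation:ball} implies $\sum_{i\in I}|\ip{v}{u_i}|\le h|v|$. Claim~\ref{claim:signs}, applied to the projections of the $u_i$ onto $e^\perp$, yields
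\[
\sum_{i\in I}\big(1-\ip{e}{u_i}^2\big)\le h^2.
\]
For $v=e$, inequality \eqref{equation:ball} yields
\[
\sum_{i\in I}\ip{e}{u_i}^2\le\sum_{i\in I}|\ip{e}{u_i}|\le\frac h{\cos\alpha}.
\]
Adding the two estimates, we find $k\le h^2+\frac h{\cos\alpha}\le\big(h+\frac1{2\cos\alpha}\big)^2$. Consequently,
\[
W\ge2\alpha h\ge2\alpha\sqrt k-\frac\alpha{\cos\alpha}.
\]
Take $\alpha=\frac\pi2-k^{-1/4}$. Then $2\alpha\sqrt k=\pi\sqrt k-2k^{1/4}$. Also $\cos\alpha=\sin k^{-1/4}\ge\frac56k^{-1/4}$, so $\frac\alpha{\cos\alpha}\le\frac{3\pi}5k^{1/4}<2k^{1/4}$. This completes the proof of \eqref{equation:lower}.

We turn to the constructions. For integers $1\le b\le m\le d$, consider the planks
\[
|x_j|\le1/\sqrt b,\qquad j=1,\dots,m.
\]
A point of $B^d$ has at most $b-1$ coordinates with $x_j^2>1/b$. Hence these planks form an $(m-b+1)$-fold covering of total width $2m/\sqrt b$. The choice $b=k-1$, $m=2k-2$ gives the last assertion of the theorem.

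The choice $m=2b-1$ shows that $W(b,d)<4\sqrt b$ for all $b\le b_0=\lceil d/2\rceil$. This proves the upper bound in \eqref{equation:order} for $k\le b_0$. For $k>b_0$, repeat the $b_0$-fold covering $\lceil k/b_0\rceil\le2k/b_0$ times. The total width is at most $8k/\sqrt{b_0}\le8\sqrt2\,k/\sqrt d<12k/\sqrt d$.
\end{proof}

\section{Proof of the result about normed spaces}
\label{section:normed}

For a general norm we restrict to lines instead of great circles and use an exponential multiplier. A Gaussian multiplier was used in a similar role for complex planks in \cite{gkp2024}.

We need two classical facts. The first follows from Chebyshev's inequality \cite[Chapter~5]{be1995}: a complex polynomial $Q$ of degree at most $n$ satisfies
\begin{equation}
\label{equation:chebyshev}
|Q(t)|\le(2t)^n\max_{[-1,1]}|Q|\quad\text{for }t\ge1.
\end{equation}
The second is the identity
\begin{equation}
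\label{equation:integral}
\int_0^\infty\frac{\ln|1-a^2t^2|}{t^2}\,dt=\pi|\Im a|\quad\text{for }a\in\mathbb C\setminus\R\text{ and for }a=0.
\end{equation}
To verify it, note that $\int_0^\infty t^{-2}\ln(1+b^2t^2)\,dt=\pi b$ for $b>0$ by integration by parts, and hence for $\Re b>0$ by analytic continuation. Now take real parts, with $b^2=-a^2$.

\begin{lemma}
\label{lemma:multiplier}
Let $\Psi:X\to\R$ be continuous and let $\omega:[0,1]\to[0,\infty)$ be nondecreasing. Suppose that
\begin{itemize}
\item $\Psi(x)\le\frac12$ for $\|x\|\le\frac12$, and $\Psi(x)\ge\|x\|-\frac14$ for $\|x\|\ge1$;
\item $\Psi(x+tv)+\Psi(x-tv)-2\Psi(x)\le\omega(t)$ for all $x$, all $\|v\|\le1$, and all $t\in[0,1]$.
\end{itemize}
Put
\[
C=6\int_0^1\frac{\omega(t)}{t^2}\,dt+6\omega(1)+4.
\]
Let $n\ge1$ and $P=L_1\cdots L_n$, where each $L_j$ is a real linear functional minus a nonreal constant. Then $|P|e^{-6n\Psi}$ attains its maximum on $X$. Every point of maximum $p$ satisfies $\|p\|\le1$ and
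\[
\sum_{j=1}^n\left|\partial_v\arg L_j(p)\right|\le\frac{Cn}\pi\quad\text{for all }\|v\|\le1.
\]
\end{lemma}

\begin{proof}
The function $|P|e^{-6n\Psi}$ is continuous, positive, and tends to $0$ at infinity, so the maximum exists.

Suppose that $R=\|p\|\ge1$. Apply \eqref{equation:chebyshev} to the polynomial $t\mapsto P(\frac t{2R}p)$ at $t=2R$. We find a point $x$ with $\|x\|\le\frac12$ and $|P(p)|\le(4R)^n|P(x)|$. Since $p$ is a point of maximum,
\[
\ln(4R)\ge6\big(\Psi(p)-\Psi(x)\big)\ge6R-\tfrac92.
\]
But $\ln(4R)\le\ln4+R-1<R+\frac12\le6R-\frac92$. This contradiction shows that $\|p\|<1$.

Fix $v$ with $\|v\|\le1$ and put $a_j=\partial_vL_j(p)/L_j(p)$. Each $a_j$ is zero or nonreal, and $\Im a_j=\partial_v\arg L_j(p)$. Consider the even polynomial
\[
Q(t)=\frac{P(p+tv)\,P(p-tv)}{P(p)^2}=\prod_{j=1}^n(1-a_j^2t^2).
\]
The maximality of $p$ gives $\ln|Q(t)|\le6n\omega(t)$ for $0\le t\le1$. As $\deg Q\le2n$, inequality \eqref{equation:chebyshev} then gives $\ln|Q(t)|\le6n\omega(1)+2n\ln(2t)$ for $t\ge1$. By \eqref{equation:integral},
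\[
\pi\sum_j|\Im a_j|=\int_0^\infty\frac{\ln|Q(t)|}{t^2}\,dt\le n\left(6\int_0^1\frac{\omega(t)}{t^2}\,dt+6\omega(1)+2(1+\ln2)\right)\le Cn.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{theorem:normed}]
Let the planks $\{x : a_i\le\phi_i(x)\le b_i\}$, $\|\phi_i\|=1$, form a $k$-fold covering of the unit ball, and let $W$ exceed their total width. Choose profiles with $g_i\ge1$ on $[a_i,b_i]$ and $\sum_i\int g_i=W$.

Suppose that $\Psi$ and $\omega$ satisfy the assumptions of Lemma~\ref{lemma:multiplier}. Apply that lemma to the functions $L_j$ from Lemma~\ref{lemma:slicing}, and take a limit point of the points of maximum as $\epsilon\to0$. We obtain a point $p$ of the unit ball such that
\[
\sum_ig_i(\phi_i(p))\,|\phi_i(v)|\le\frac{CW}{\pi^2}\quad\text{for all }\|v\|\le1.
\]
At least $k$ of the numbers $g_i(\phi_i(p))$ are at least $1$, so $M_X(k)\le CW/\pi^2$. It remains to choose the multiplier.

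Under assumption \eqref{equation:smooth}, take $\Psi(x)=\|x\|^q$ and $\omega(t)=2Kt^q$. Then
\[
\frac C{\pi^2}=\frac1{\pi^2}\left(\frac{12K}{q-1}+12K+4\right)\le\frac{28K}{\pi^2(q-1)}<\frac{3K}{q-1}.
\]

In general, John's theorem \cite{john1948} provides a Euclidean norm with $\|x\|\le|x|\le\sqrt d\,\|x\|$. Put
\[
\Psi(x)=\min_{z\in X}\big(\|z\|+|x-z|^2\big).
\]
Taking $z=x$ gives $\Psi(x)\le\|x\|$. Since $\|z\|\ge\|x\|-|x-z|$, we also have $\Psi(x)\ge\|x\|-\frac14$.

Let $z$ be a minimizer for $x$. If we use the same $z$ for $x\pm tv$, the second difference of $\Psi$ is bounded by $2t^2|v|^2\le2dt^2$. If we use $z\pm tv$ instead, it is bounded by $2t$. Hence we may take $\omega(t)=2\min\{t,dt^2\}$, for which $\int_0^1t^{-2}\omega(t)\,dt=2+2\ln d$ and
\[
\frac C{\pi^2}=\frac{28+12\ln d}{\pi^2}<3+2\ln d.
\]
Both lower bounds follow.

For the upper bound, let $\phi_1,\dots,\phi_k$ attain the minimum $M=M_X(k)$. If $\|x\|\le1$, then $|\phi_i(x)|>2M/k$ for fewer than $k/2$ indices. Therefore the planks $\{x : |\phi_i(x)|\le2M/k\}$, each taken twice, form a $k$-fold covering. Their total width is $8M$.
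\end{proof}

\section{Proof of the result about convex bodies}

A convex body has no polynomial naturally attached to it. We replace the logarithm of the polynomial by a sum of bounded functions, keep a Gaussian multiplier, and compare second derivatives at the maximum. As in \cite{kadets2005}, each body enters only through the points where it touches an inscribed ball.

\begin{proof}[Proof of Theorem \ref{theorem:convex}]
Let $C_1,\dots,C_N$ be the bodies. Let $c_i$ and $\rho_i$ be the center and the radius of a largest ball in $C_i$, and let $U_i$ be the compact set of unit vectors $u$ with $c_i+\rho_iu\in\partial C_i$. Then $\ip{x-c_i}{u}\le\rho_i$ for all $x\in C_i$ and $u\in U_i$. The convex hull of $U_i$ contains the origin, since otherwise a small translation would move the ball into the interior of $C_i$.

Fix $\epsilon>0$ and put
\[
\theta_i(x)=\epsilon+\max_{u\in U_i}\ip{x-c_i}{u},\qquad r_i=\rho_i+2\epsilon,\qquad R=\sum_ir_i,\qquad\lambda=\frac1{2R}.
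\]
Thus $\theta_i>0$ everywhere and $\theta_i<r_i$ on $C_i$.

Let $J=\{i : r_i<\lambda\}$. For $i\in J$, define a function $f_i$ on $[0,\infty)$ by $f_i(0)=0$ and
\[
f_i'(s)=2\min\{s,r_i\}-\frac{2r_i}\lambda\min\{s,\lambda\}.
\]
It is nondecreasing and constant for $s\ge\lambda$, and $0\le f_i\le r_i(\lambda-r_i)\le r_i\lambda$. Its derivative is Lipschitz, with $f_i''\ge-2r_i/\lambda$ almost everywhere and $f_i''=2-2r_i/\lambda$ on $(0,r_i)$.

Let $p$ be a point of maximum on $\R^d$ of
\[
F(x)=\sum_{i\in J}f_i(\theta_i(x))-\frac{|x|^2}2.
\]
From $F(p)\ge F(0)\ge0$ we get $|p|^2\le2R\lambda=1$, so $p\in B^d$.

Put $I=\{i\in J : p\in C_i\}$. For each $i\in J$, choose $u_i\in U_i$ attaining the maximum in the definition of $\theta_i(p)$. For a unit vector $v$ and small $t>0$ we have $\theta_i(p\pm tv)\ge\theta_i(p)\pm t\ip{v}{u_i}>0$. The monotonicity of $f_i$ and the bounds on $f_i''$ now give, for small $t$,
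\[
0\ge\frac{F(p+tv)+F(p-tv)-2F(p)}{t^2}\ge2\sum_{i\in I}\ip{v}{u_i}^2-\frac2\lambda\sum_{i\in J}r_i\ip{v}{u_i}^2-1.
\]
Sum this inequality over an orthonormal basis of the span of $\{u_i : i\in I\}$. The basis has at most $|I|$ elements, so
\[
2|I|\le\frac2\lambda\sum_{i\in J}r_i+|I|.
\]

Finally, $r_i/\lambda\ge1$ for every $i\notin J$. Since $p$ lies in at least $k$ of the bodies,
\[
k\le|I|+(N-|J|)\le\frac2\lambda\sum_{i=1}^Nr_i=4R^2.
\]
Letting $\epsilon\to0$, we conclude that $\sum_i\rho_i\ge\frac12\sqrt k$.
\end{proof}

\end{document}
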